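\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Lopt}{L_{opt}}
\newcommand{\Nsat}{N_{sat}}

\begin{document}
\title{Short Proofs of the Ghasemi--Ramamoorthy\\ Theorems on Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coded caching trades memory at the users for rate on a shared link. Ghasemi and Ramamoorthy obtained lower bounds on this rate by labeling the leaves of directed trees. Their main theorem describes the optimal labeled trees, and from it they deduced that the Maddah-Ali--Niesen scheme is optimal within a factor of four. We give short, self-contained proofs of both theorems for all values of the parameters. For the first, we attach an interval of file indices to each node and show by one induction that these intervals give the best labeling of any fixed tree. This also yields exact recursions for the optimal bound and for the saturation number. For the second, we build a single demand vector greedily and sum an arithmetic progression. No averaging over demands, division into memory regions or numerical optimization is needed.
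\end{abstract}

\section{Introduction}

A network can lighten its peak traffic by storing content near the users in advance. In the model of Maddah-Ali and Niesen \cite{MN14}, a server holding $N$ files is linked to $K$ users, each of whom can store the equivalent of $M$ files. The system works in two phases.
\begin{itemize}
\item {\it Placement phase:} The caches are filled before any request is known.
\item {\it Delivery phase:} Every user names a file, and one broadcast of rate $R$ must serve them all.
\end{itemize}
Since the caches may hold arbitrary functions of the files, lower bounds on $R$ are hard to obtain.

Ghasemi and Ramamoorthy \cite{GR} associated an inequality $\alpha R+\beta M\ge L$ with each suitably labeled directed tree. They proved two principal theorems. The first, which they designate as their main result, gives the structure and the value of an optimal tree. The second states that the rate achieved in \cite{MN14} is at most four times the optimum. The first is proved through a series of transformations of labeled trees. The second builds on the first and treats three regions of $M$ separately.

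In this work we prove both theorems directly. The two proofs are independent of each other, and neither uses any result of \cite{GR}.

Section \ref{sec:background} fixes the model, reviews earlier work and lists our contributions. Section \ref{sec:trees} proves the theorem on optimal trees, and Section \ref{sec:gap} proves the factor of four. Two variants of the problem are treated in Section \ref{sec:variants}. Section \ref{sec:comparison} compares our arguments with the existing ones, and Section \ref{sec:conclusions} closes with open questions.

\section{Background, Related Work and Summary of Contributions}
\label{sec:background}

Write $[n]=\{1,\dots,n\}$, with $[0]=\emptyset$, and $[a]^+=\max(a,0)$. The files $W_1,\dots,W_N$ are independent and uniform on $[2^F]$, and $0\le M\le N$. An $(M,R)$ scheme has the following parts.
\begin{itemize}
\item For each user $k\in[K]$, a cache $Z_k$, which is a function of the files with at most $MF$ bits.
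\item For each demand vector $d\in[N]^K$, a signal $X_d$, which is a function of the files with at most $RF$ bits.
\item For each $d$ and $k$, a decoder that estimates $W_{d_k}$ from $(Z_k,X_d)$.
\end{itemize}

\begin{definition}
The optimal rate $R^\star(M)$ is the infimum of those $R$ for which, given any $\epsilon>0$, some $(M,R)$ scheme has all its decoding error probabilities at most $\epsilon$.
\end{definition}

We measure entropy in units of $F$ bits. Thus $H(W_n)=1$, $H(Z_k)\le M$ and $H(X_d)\le R$. By Fano's inequality,
\begin{equation}\label{eq:fano}
H(W_{d_k}\mid Z_k,X_d)\le\delta\qquad\text{for all } d \text{ and } k,
\end{equation}
where $\delta\to0$ as $\epsilon\to0$.

The scheme of \cite{MN14} achieves
\begin{equation}\label{eq:Rc}
R_c(jN/K)=\Big(1-\frac jK\Big)\min\Big(\frac{K}{j+1},\,N\Big),\qquad j=0,\dots,K,
\end{equation}
and time-sharing defines $R_c(M)$ elsewhere. We use only that $R_c$ lies on or below the linear interpolation of consecutive values in (\ref{eq:Rc}). Our results therefore hold both for this interpolation and for the lower convex envelope.

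\subsection{Related work}

The cutset bound of \cite{MN14} gives a multiplicative gap of $12$. Sengupta, Tandon and Clancy \cite{STC} reduced it to $8$ using Han's inequality. Wang, Lim and Gastpar \cite{WLG} obtained $4.7$, and \cite{GR} obtained $4$. Later, Wang, Saeedi Bidokhti and Wigger \cite{WBW} reached $2.315$, and Yu, Maddah-Ali and Avestimehr \cite{YMA} reached $2.00884$. The last two gaps are measured against the improved schemes of \cite{YMAexact}.

The closest predecessor of Section \ref{sec:gap} is \cite{WBW}. Our chain-rule step is their Lemma 1, and the bound we draw from it is a weakened form of their Theorem 1. Our rounding identity is of the kind used in \cite[Sec.~IV-B]{YMA} for $N\ge K(K+1)/2$. A relaxation of the achievable rate similar to ours appears in \cite{WLG}.

The framework of Section \ref{sec:trees} is that of \cite{GR}. So are the ideas of keeping the cache labels distinct and of reusing the same files in sibling subtrees. Our intervals adapt the layering of a partial order by height, familiar from Mirsky's theorem \cite{Mirsky}. We know of no proof of the theorem on optimal trees other than the original one. Numbered statements of \cite{GR} are cited from the arXiv version.

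\subsection{Summary of contributions}
\begin{itemize}
\item We find the best labeling of every fixed tree in closed form (Lemma \ref{lem:shape}). Theorem 1 and Corollary 2 of \cite{GR} follow in a few lines.
\item The same formula gives recursions for the optimal split of a tree and for the saturation number. Algorithms for both are left open in \cite{GR}.
\item We prove the factor of four, \cite[Theorem 2]{GR}, by comparing two explicit expressions that are valid for every $N$, $K$ and $M$.
\end{itemize}

\section{Lower Bound on $R^\star(M)$ from Labeled Trees}
\label{sec:trees}

A small case shows the pattern that turns out to be optimal.

\begin{example}\label{ex:first}
Take $N=5$ and $K=2$. Combining $Z_1$ with $X_{13}$ recovers file $1$, and adding $X_{24}$ recovers file $2$. Separately, combining $Z_2$ with $X_{51}$ recovers file $1$ again. Merging the two groups recovers files $3$, $4$ and $5$. Three signals and two caches have produced six recoveries, which gives $3R^\star+2M\ge6$. The files gained in the four steps form the intervals $\{1\}$, $\{2\}$, $\{1\}$ and $\{3,4,5\}$. Each interval begins just above the largest index recovered by the groups being merged.
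\end{example}

\begin{definition}{\it Shape and problem instance.}
A \emph{shape} is a tree directed towards a root $u^*$, in which every non-leaf node $u$ has two in-neighbors $u_l,u_r$ and every leaf is marked as a delivery leaf or a cache leaf. A single leaf is allowed. The subtree $\calT_u$ consists of $u$ and all nodes upstream of it. It has $\alpha_u$ delivery leaves and $\beta_u$ cache leaves, and we put $(\alpha,\beta)=(\alpha_{u^*},\beta_{u^*})$.

A \emph{problem instance} is a shape in which each cache leaf is labeled by a user and each delivery leaf $v$ by a demand vector $d^v\in[N]^K$. Let $\mathcal Z(u)$ be the set of users labeling the cache leaves of $\calT_u$, and set
\begin{align*}
\Gamma(u)&=\{d^v_k:\ v\text{ a delivery leaf of }\calT_u,\ k\in\mathcal Z(u)\},\\
W_{new}(u)&=\Gamma(u)\setminus\big(\Gamma(u_l)\cup\Gamma(u_r)\big),\qquad
L(u)=\sum_{v\in\calT_u}|W_{new}(v)|.
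\end{align*}
Both sets are empty at a leaf. The \emph{value} of the instance is $L=L(u^*)$.
\end{definition}

This value is the output of Algorithm 1 of \cite{GR}, and every instance yields $\alpha R^\star+\beta M\ge L$. The Appendix proves this inequality. It also explains why, as in \cite{GR}, it suffices to consider binary trees with one signal per leaf.

Call a pair $(v,k)$, with $v$ a delivery leaf and $k$ a user, an \emph{entry}. It is \emph{decoded at} the first node $u$ on the path from $v$ to the root for which $k\in\mathcal Z(u)$, if there is one. The entries decoded within $\calT_u$ are those with $v\in\calT_u$ and $k\in\mathcal Z(u)$. There are $\alpha_u|\mathcal Z(u)|$ of them, and their files $d_k^v$ make up $\Gamma(u)$. Hence each file of $W_{new}(u)$ comes from an entry decoded at $u$ itself, and
\begin{equation}\label{eq:trivial}
L(u)\le\alpha_u|\mathcal Z(u)|\le S(u):=\alpha_u\min(\beta_u,K).
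\end{equation}

\begin{definition}{\it Optimal, atomic and saturated instances.}
For fixed $N$ and $K$, let $\Lopt(\alpha,\beta)$ be the largest value of an instance with parameters $(\alpha,\beta)$. An instance attaining it is \emph{optimal}. An optimal instance is \emph{atomic} if $(\alpha,\beta)$ is not a sum of two or more nonzero pairs $(\alpha_i,\beta_i)$ of nonnegative integers with $\Lopt(\alpha,\beta)=\sum_i\Lopt(\alpha_i,\beta_i)$.

An instance is \emph{saturated} if $L=\alpha\min(\beta,K)$. The \emph{saturation number} $\Nsat(\alpha,\beta,K)$ is the least number $|\Gamma(u^*)|$ of files used by a saturated instance, with no restriction on $N$. It is $0$ when $\alpha\beta=0$.
\end{definition}

We now define the intervals, which depend only on the shape and on $K$. At a leaf, put $w(u)=h(u)=0$. At any other node, put
\[
w(u)=S(u)-S(u_l)-S(u_r)\ge0,\qquad h(u)=\max\big(h(u_l),h(u_r)\big)+w(u).
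\]
We call $h(u)$ the \emph{height} of $u$. Let
\[
I(u)=\{h(u)-w(u)+1,\dots,h(u)\},\qquad f_u(n)=\sum_{v\in\calT_u}\big|I(v)\cap[n]\big|.
\]
The function $f_u$ is nondecreasing and has two further properties:
\begin{align}
f_u(n)&=S(u)&&\text{if } n\ge h(u),\label{eq:flat}\\
f_u(n)&\ge f_u(m)+n-m&&\text{if } 0\le m\le n\le h(u).\label{eq:slope}
\end{align}
For (\ref{eq:flat}), note that the intervals of $\calT_u$ all lie in $[h(u)]$ and that their lengths telescope to $S(u)$. For (\ref{eq:slope}), walk upstream from $u$, always to an in-neighbor of largest height. The intervals along this walk partition $[h(u)]$.

\begin{lemma}\label{lem:shape}
Fix a shape. Every labeling satisfies $L(u)\le f_u(|\Gamma(u)|)\le f_u(N)$ at every node $u$. Moreover, some labeling has $L(u)=f_u(N)$ and $\Gamma(u)\subseteq[h(u)]$ at every node $u$.
\end{lemma}

\begin{IEEEproof}
We prove the bound by induction from the leaves, where it is trivial. Let $n=|\Gamma(u)|$. If $n\ge h(u)$, it follows from (\ref{eq:trivial}) and (\ref{eq:flat}). Otherwise, let $m=\max(|\Gamma(u_l)|,|\Gamma(u_r)|)\le n$. At most $n-m$ files are new at $u$, so the induction hypothesis and (\ref{eq:slope}) give
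\[
L(u)\le f_{u_l}(m)+f_{u_r}(m)+n-m\le f_u(m)+n-m\le f_u(n).
\]

For the second assertion, label the cache leaves from left to right by $1,2,\dots,K,1,2,\dots$. The cache leaves of any subtree are consecutive, so $|\mathcal Z(u)|=\min(\beta_u,K)$. Thus $S(u)$ entries are decoded within $\calT_u$, and exactly $w(u)$ are decoded at $u$. Match these $w(u)$ entries with the elements $i$ of $I(u)$, and give the entry matched with $i$ the file $\min(i,N)$. Fill in the entries that are never decoded arbitrarily.

Then $\Gamma(u)\subseteq[h(u)]$ for all $u$. Each element of $I(u)\cap[N]$ lies in $\Gamma(u)$ and exceeds both $h(u_l)$ and $h(u_r)$, so it is new at $u$. Summing over a subtree gives $L(u)\ge f_u(N)$.
\end{IEEEproof}

By (\ref{eq:flat}) and (\ref{eq:slope}), we have $f_u(n)=S(u)$ if and only if $n\ge h(u)$. Lemma \ref{lem:shape} therefore gives
\begin{equation}\label{eq:shapes}
\Lopt(\alpha,\beta)=\max f_{u^*}(N),\qquad \Nsat(\alpha,\beta,K)=\min h(u^*),
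\end{equation}
where both extrema run over all shapes with parameters $(\alpha,\beta)$.

A \emph{split} writes $(\alpha,\beta)=(\alpha_l,\beta_l)+(\alpha_r,\beta_r)$ as a sum of two nonzero pairs of nonnegative integers. For a split, put
\begin{gather*}
S_l=\alpha_l\min(\beta_l,K),\qquad S_r=\alpha_r\min(\beta_r,K),\qquad w=\alpha\min(\beta,K)-S_l-S_r,\\
N_0=\max\big(\Nsat(\alpha_l,\beta_l,K),\,\Nsat(\alpha_r,\beta_r,K)\big).
\end{gather*}

\begin{lemma}\label{lem:split}
If $\alpha+\beta\ge2$, then
\begin{equation}\label{eq:rec}
\Lopt(\alpha,\beta)=\max_{\text{splits}}\Big\{\Lopt(\alpha_l,\beta_l)+\Lopt(\alpha_r,\beta_r)+\min\big(w,[N-N_0]^+\big)\Big\}.
\end{equation}
For a split with $N\ge N_0$, the expression in braces equals
\begin{equation}\label{eq:value}
\min\big(\alpha\min(\beta,K),\ S_l+S_r+N-N_0\big).
\end{equation}
This value is attained by an instance that has this split at the root and whose left and right subinstances are saturated.
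\end{lemma}

\begin{IEEEproof}
For a shape with a given split at its root $u=u^*$, the definition of $I(u)$ gives
\[
f_u(N)=f_{u_l}(N)+f_{u_r}(N)+\min\Big(w,\big[N-\max(h(u_l),h(u_r))\big]^+\Big).
\]
By (\ref{eq:shapes}), each of the three terms is at most the corresponding term in (\ref{eq:rec}). All three bounds can be attained together. If $N<N_0$, the last term is zero, and we take an optimal shape on each side. If $N\ge N_0$, we take a shape of least height on each side. The larger height is then $N_0$. By (\ref{eq:flat}) the first two terms are $S_l$ and $S_r$, which cannot be exceeded. The total is (\ref{eq:value}), and the labeling of Lemma \ref{lem:shape} gives the required instance.
\end{IEEEproof}

We can now read off the main theorem of \cite{GR} and its corollary.

\begin{theorem}[{\cite[Theorem 1]{GR}}]\label{thm:structure}
Let $\alpha+\beta\ge2$, and suppose that some instance with parameters $\alpha,\beta,N,K$ and value $L_o$ is optimal and atomic. Then there is an optimal and atomic instance of value $L^*=L_o$ whose left and right subinstances at the root have values
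\[
L_l^*=\alpha_l\min(\beta_l,K),\qquad L_r^*=\alpha_r\min(\beta_r,K),
\]
and for which
\[
L^*=\min\big(\alpha\min(\beta,K),\ L_l^*+L_r^*+N-N_0\big).
\]
In addition, $N>N_0$ and $\min(\beta_l,\beta_r)<K$.
\end{theorem}

\begin{IEEEproof}
Take a split that attains the maximum in (\ref{eq:rec}). Atomicity forces its third term to be positive, so $N>N_0$ and $w>0$. If $\beta_l$ and $\beta_r$ were both at least $K$, then $w$ would be zero. Hence $\min(\beta_l,\beta_r)<K$. Lemma \ref{lem:split} supplies an optimal instance with the stated values. It is atomic because, for optimal instances, atomicity depends only on $\alpha,\beta,N,K$.
\end{IEEEproof}

\begin{corollary}[{\cite[Corollary 2]{GR}}]
Take any split with $N\ge N_0$, and any instances for its two parts, with values $L_l'$ and $L_r'$. Then
\[
\Lopt(\alpha,\beta)\ge\min\big(\alpha\min(\beta,K),\ L_l'+L_r'+N-N_0\big).
\]
\end{corollary}

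\begin{IEEEproof}
Apply Lemma \ref{lem:split}, noting that $L_l'\le S_l$ and $L_r'\le S_r$ by (\ref{eq:trivial}).
\end{IEEEproof}

\subsection{Computing the saturation number}

The definition of height and (\ref{eq:shapes}) also give
\begin{equation}\label{eq:satrec}
\Nsat(\alpha,\beta,K)=\min_{\text{splits}}\,(w+N_0)\qquad(\alpha+\beta\ge2),
\end{equation}
starting from $\Nsat(1,0,K)=\Nsat(0,1,K)=0$. For $\alpha,\beta\ge1$, the recursions (\ref{eq:satrec}) and (\ref{eq:rec}) thus compute the saturation number, the optimal value and an optimal split in $O(\alpha^2\beta^2)$ arithmetic operations.

Although we do not need it, the estimate of \cite[Lemma 2]{GR},
\[
\Nsat(\alpha,\beta,K)\le B(\alpha,\beta):=\frac{2\alpha\beta+\alpha+\beta}{3},
\]
follows from (\ref{eq:satrec}) by induction. As in \cite{GR}, split into $(\lceil\alpha/2\rceil,\lfloor\beta/2\rfloor)$ and $(\lfloor\alpha/2\rfloor,\lceil\beta/2\rceil)$. Let $(a,b)$ be a part attaining $N_0$, let $(a',b')$ be the other part, and put $c=ab'+a'b$. Then $w\le c$. Since $a\le a'+1$ and $b\le b'+1$, we also have $c\le3B(a',b')$. Therefore
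\[
w+N_0\le c+B(a,b)\le \tfrac23c+B(a',b')+B(a,b)=B(\alpha,\beta).
\]

\section{Multiplicative Gap between the Achievable and Optimal Rates}
\label{sec:gap}

This section depends only on (\ref{eq:fano}) and (\ref{eq:Rc}).

\begin{theorem}[{\cite[Theorem 2]{GR}}]\label{thm:gap}
For all $N,K\ge1$ and $0\le M\le N$, we have $R_c(M)\le4R^\star(M)$.
\end{theorem}

The idea is to let each user in turn request the file about which the least is known so far. Each step reveals one more cache and one more file, so our bound on the remaining uncertainty falls in equal steps. Put $x=(N+1)/(M+1)\ge1$, and read $N/0$ as $\infty$. We will show that
\begin{align}
R^\star(M)&\ge\frac12\Big(1-\frac MN\Big)\min(K,x),\label{eq:lower}\\
R_c(M)&\le\Big(1-\frac MN\Big)\min\Big(K,N,\frac NM\Big).\label{eq:upper}
\end{align}

\begin{IEEEproof}
Since $M+1\le2\max(1,M)$, we have $\min(N,N/M)\le2x$. So (\ref{eq:lower}) and (\ref{eq:upper}) imply the theorem.

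\emph{Proof of (\ref{eq:lower}).} Fix an $(M,R)$ scheme. For $k=1,\dots,K$ in turn, set
\[
C_k=(Z_1,\dots,Z_k,\,W_{d_1},\dots,W_{d_{k-1}}),
\]
and let $d_k$ be an index $n$ that maximizes $H(W_n\mid C_k)$. This choice depends only on the scheme, not on the realization of the files. As $H(C_k)\le kM+k-1$,
\begin{equation}\label{eq:greedy}
N\,H(W_{d_k}\mid C_k)\ge H(W_1,\dots,W_N\mid C_k)\ge N-(kM+k-1)=(M+1)(x-k).
\end{equation}
Let $s=\min(K,\lfloor x\rfloor)$. The chain rule and (\ref{eq:fano}) give
\begin{equation}\label{eq:chain}
R\ge I(X_d;\,Z_1,W_{d_1},\dots,Z_s,W_{d_s})\ge\sum_{k=1}^sI(X_d;W_{d_k}\mid C_k)\ge\sum_{k=1}^s\big(H(W_{d_k}\mid C_k)-\delta\big).
\end{equation}
Substituting (\ref{eq:greedy}) and letting $\epsilon\to0$, we obtain $R^\star(M)\ge\frac{M+1}{N}\sum_{k=1}^s(x-k)$. Now
\begin{equation}\label{eq:sum}
2\sum_{k=1}^s(x-k)=s(2x-s-1)\ge(x-1)\min(K,x).
\end{equation}
If $s=K$, this holds because $s\le x$. If $s=\lfloor x\rfloor$, it holds because $s(2x-s-1)=x(x-1)+(x-s)(s+1-x)$. Since $(M+1)(x-1)=N-M$, this proves (\ref{eq:lower}).

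\emph{Proof of (\ref{eq:upper}).} Let $t=KM/N$ and $j\in\{\lfloor t\rfloor,\lceil t\rceil\}$. Then $j+1\ge\max(1,t)$, so $K/(j+1)\le\min(K,N/M)$. By (\ref{eq:Rc}),
\[
R_c(jN/K)\le(1-j/K)\min(K,N,N/M).
\]
The right side is affine in $j$, so interpolating at $j=t$ gives (\ref{eq:upper}).
\end{IEEEproof}

The same two inequalities give slightly more. Since $M+1=\max(1,M)\,\big(1+\min(M,1/M)\big)$, the factor $4$ can be replaced by $2+2\min(M,1/M)$.

\section{Variants of the Coded Caching Problem}
\label{sec:variants}

\subsection{Decentralized placement}

Put $p=M/N>0$. The decentralized scheme of \cite{MN15} has rate $(1-p)\min\big((1-(1-p)^K)/p,\ N\big)$. Since $1-(1-p)^K\le\min(1,Kp)$, this rate is also bounded by the right side of (\ref{eq:upper}). It is therefore at most $4R^\star(M)$.

\subsection{Several requests per user}

Suppose that each user requests $l\le N$ files, as in \cite{JTLC}, and let $R_l^\star(M)$ be the optimal rate. The server can run the scheme of \cite{MN14} $l$ times. Alternatively, it can store the same fraction of every file in all the caches and broadcast the rest. The better of the two satisfies
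\begin{equation}\label{eq:multi}
\min\big(lR_c(M),\,N-M\big)\le4R_l^\star(M).
\end{equation}
This is \cite[Theorem 3]{GR} with the cap $N-M$ made explicit. The cap is necessary: for $M=0$ and $N=K=l$, we have $lR_c=N^2$ but $R_l^\star\le N$.

To prove (\ref{eq:multi}), let $C_k$ consist of the first $k$ caches and the files requested by the first $k-1$ users. Order all the files so that each has the largest entropy given $C_k$ and its predecessors. These conditional entropies are nonincreasing, and their sum is at least $N-kM-(k-1)l$. Let user $k$ request the first $l$ files in this order. Their joint entropy given $C_k$ is at least $\frac lN(M+l)(x-k)$, where now $x=(N+l)/(M+l)$. Steps (\ref{eq:chain}) and (\ref{eq:sum}), with $l\delta$ in place of $\delta$, give
\[
R_l^\star(M)\ge\frac l2\Big(1-\frac MN\Big)\min(K,x).
\]
By (\ref{eq:upper}), the left side of (\ref{eq:multi}) is at most $l(1-M/N)\min(K,N/l,N/M)$. Finally, $\min(N/l,N/M)\le2x$.

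\section{Comparison with Existing Proofs}
\label{sec:comparison}

\subsection{Comparison with \cite{GR}}

The original proof of Theorem \ref{thm:structure} improves a given instance step by step. One procedure makes the cache labels distinct (Claim 3 there), a second nests the file sets of sibling subtrees (Claim 5), and a third inserts an extra file (Lemma 1). Each requires tracking its effect on all downstream nodes. Our Lemma \ref{lem:shape} never modifies an instance. It bounds all labelings by one induction and writes down a labeling that meets the bound.

The original proof of Theorem \ref{thm:gap} uses this machinery, an estimate of the saturation number, and separate choices of $(\alpha,\beta)$ over three memory regions, one of them subdivided. That proof also shows that the tree bounds themselves are within a factor of four of $R_c$. This is not part of the statement of the theorem, and our proof, which bounds $R^\star$ without trees, does not address it.

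\subsection{Comparison with \cite{WBW} and \cite{YMA}}

These works have better constants than Theorem \ref{thm:gap}, at the price of a longer analysis. In \cite{WBW}, the inequality (\ref{eq:chain}) is averaged over all distinct demands. This leads to a sum of the terms
\[
1-\frac{kM}{N-k+1}=\frac{(M+1)(x-k)}{N-k+1}.
\]
The gap is then found by piecewise-linear approximation, a quasiconvexity argument and numerical maximization. In \cite{YMA}, a stronger two-parameter family of bounds is converted into a convex envelope, whose corner points are then checked. The short argument given there for a factor of two assumes $N\ge K(K+1)/2$.

We replace the averaging by the one-line choice (\ref{eq:greedy}), and we give up the denominator $N-k+1$ in favor of $N$. The resulting bound is weaker than that of \cite{WBW}. However, its terms form an arithmetic progression, and the whole gap analysis reduces to (\ref{eq:sum}), (\ref{eq:upper}) and $M+1\le2\max(1,M)$.

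\section{Conclusions and Future Work}
\label{sec:conclusions}

Both principal theorems of \cite{GR} have short proofs. The theorem on optimal trees follows from stacking intervals of files along a tree. The factor of four follows from one greedily chosen demand vector.

Two questions remain. One is whether the recursion (\ref{eq:satrec}) has a closed-form solution. The other is whether a gap close to two, as in \cite{YMA}, can be proved for all parameters by an argument as short as that of Section \ref{sec:gap}.

\appendix

The two facts below, and the arguments for them, are due to \cite{GR}. They explain the definitions of Section \ref{sec:trees} but are not used in the proofs of Theorems \ref{thm:structure} and \ref{thm:gap}.

\subsection{Every instance gives $\alpha R^\star+\beta M\ge L$}

Fix an $(M,R)$ scheme. Let $Y_u$ collect the caches and signals named on the leaves of $\calT_u$, and write $W_A$ for the files indexed by a set $A$. Put $g(u)=H(Y_u\mid W_{\Gamma(u)})$. At a non-leaf node, let $A=\Gamma(u_l)\cup\Gamma(u_r)$. Then
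\[
g(u_l)+g(u_r)\ge H(Y_u\mid W_A)=I\big(Y_u;W_{W_{new}(u)}\mid W_A\big)+g(u)\ge(1-\delta)|W_{new}(u)|+g(u).
\]
The last step uses (\ref{eq:fano}) and the independence of the files. Summing over the non-leaf nodes shows that the values of $g$ at the leaves add up to at least $(1-\delta)L$. They also add up to at most $\alpha R+\beta M$. Now let $\epsilon\to0$.

\subsection{Binary trees with one signal per leaf suffice}

The definitions of $\Gamma$, $W_{new}$ and $L$ extend to arbitrary in-degrees and to leaves carrying several signals. Nodes with a single input recover nothing new and can be contracted. Replace a node with three or more inputs, or a leaf with several signals, by a binary tree on the same inputs. The set $\Gamma$ at the output is unchanged, so nothing changes downstream. A file that was new at the old node lies in $\Gamma$ at the output but at none of the inputs. It is therefore new at some node of the replacement. Hence $L$ does not decrease.

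\end{document}
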